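\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Mt}{\widetilde{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Subgroups of pure braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every subgroup of a pure braid group is either free abelian or maps onto a non-abelian free group. Consequently, every subgroup of a braid group is either virtually abelian or large. Forgetful maps reduce the problem to subgroups all of whose images are abelian, and we study these through actions on trees and geodesic laminations.
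\end{abstract}

\section{Introduction}

The \emph{braid group} on $n$ strands is
\[
\mathcal B_n=\langle \sigma_1,\dots,\sigma_{n-1}\mid \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\ \ \sigma_i\sigma_j=\sigma_j\sigma_i \text{ if } |i-j|>1\rangle ,
\]
and the \emph{pure braid group} $P_n$ is the kernel of its natural map onto the symmetric group. These groups have a great variety of subgroups. They include the groups of many fibred hyperbolic link complements and, as $n$ varies, all finitely generated right-angled Artin groups (RAAGs).

We write $\F_2$ for the free group of rank two. A group is \emph{large} if some subgroup of finite index maps onto $\F_2$. Following Antol\'in and Minasyan \cite{AM}, a group satisfies the \emph{strongest Tits alternative} if each of its subgroups is free abelian or maps onto $\F_2$. They proved this for finitely generated RAAGs. Button \cite{Bu} proved it for a finite index subgroup of each tubular free-by-cyclic group, and Antol\'in and Foniqi \cite{AF} for a finite index subgroup of each finitely generated even Artin group of FC type. We show that it holds for pure braid groups.

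\begin{theorem}\label{thm:main}
Every subgroup of $P_n$ is either free abelian or maps onto $\F_2$.
\end{theorem}

No finiteness assumption is made on the subgroup. The statement fails for $\mathcal B_n$ when $n\geq 3$, since $\mathcal B_n$ is then non-abelian with cyclic abelianization. However, it holds in a subgroup of finite index, and the same is true for several related groups.

\begin{cor}\label{cor:large}
Let $G$ be a braid group, an Artin group of type $B_n$, $\widetilde A_n$ or $\widetilde C_n$, the group $\mathrm{Aut}(\F_2)$, or the mapping class group of the closed orientable surface of genus two. Then a finite index subgroup of $G$ satisfies the strongest Tits alternative. In particular, every subgroup of $G$ is virtually abelian or large.
\end{cor}

Several weaker alternatives were known. By McCarthy \cite{Mc} and Ivanov \cite{Iv}, a subgroup of a braid group is virtually abelian or contains $\F_2$. Answering a question of Paris, Leininger and Margalit \cite{LM} proved that two pure braids either commute or generate a free group. This is exactly the two-generator case of Theorem \ref{thm:main}. Recently, Wu and Ye \cite{WY} proved that $P_n$ is RFR$p$ for every prime $p$. Together with the Tits alternative of Koberda and Suciu \cite{KS} for such groups, this shows that the \emph{finitely presented} non-abelian subgroups of $P_n$ are large.

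To our knowledge, it was open whether an arbitrary non-abelian subgroup of $P_n$ maps onto $\F_2$, and even whether it is large. The latter property would follow from \cite{AM} if braid groups virtually embedded in RAAGs. That route is closed, because Wu and Ye also show that pure braid groups are not virtually special in general.

Theorem \ref{thm:main} allows one to transfer facts about equations from free groups to pure braid groups.

\begin{cor}\label{cor:equations}
Consider a system of equations without constants such that, in each of its solutions in $\F_2$, the unknowns commute pairwise. Then the same holds for each of its solutions in $P_n$. For instance, if $x,y,z\in P_n$ satisfy $x^ay^b=z^c$ with $a,b,c\geq2$, then $x$, $y$ and $z$ commute.
\end{cor}

Our strategy comes from \cite{AF}. There, a subgroup $H$ of an Artin group is first pushed through the retractions onto proper parabolic subgroups. If one of the images is non-abelian, induction applies. If all are abelian, $H$ acts on a tree with abelian stabilizers whose edge groups are closed under taking roots, and such an action produces a map onto $\F_2$. We use the maps that forget a strand in place of the retractions, as Leininger and Margalit do for two generators. When one of the images of $H$ is reducible, the method of \cite{AF} goes through.

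The difficulty, which has no counterpart in \cite{AF}, is that all the images may be generated by pseudo-Anosov elements. Then the tree is not available. In the main case, we realize $H$ inside the fundamental group of the complement of a family of lines in a solid torus. An invariant geodesic lamination shows that these lines can be stacked in layers, and it follows that a suitable quotient of the group is a free product of copies of $\Z$ and $\Z^2$.

Section \ref{sec:prelim} fixes notation and recalls facts on mapping class groups. Section \ref{sec:reducible} treats subgroups with a reducible image. Section \ref{sec:lines} contains the result on complements of lines. We apply it in Section \ref{sec:pA}, where the proof of Theorem \ref{thm:main} is completed. The corollaries are proved in Section \ref{sec:applications}.

\section{Preliminaries and notation}\label{sec:prelim}

\begin{lemma}\label{lem:closure}
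The strongest Tits alternative is preserved by taking subgroups, finite direct products and arbitrary free products.
\end{lemma}

\begin{proof}
The first claim is clear. A subgroup of a direct product either has a projection that maps onto $\F_2$, or embeds in a product of free abelian groups. By Kurosh's theorem, a subgroup of a free product is a free product of non-trivial groups, each of which is free abelian or maps onto $\F_2$. Each of them maps onto $\Z$, so if there are at least two factors the subgroup maps onto $\Z*\Z$.
\end{proof}

\subsection{Punctured spheres}

We refer to \cite{FM} for background. For a finite subset $X$ of the sphere, let $\PM_X$ be the pure mapping class group of $S^2-X$. A \emph{curve} is a simple closed curve with at least two points of $X$ on each side, considered up to isotopy. For $x\in X$ we denote by $\pi_x\colon\PM_X\to\PM_{X-\{x\}}$ the forgetful map.

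The group $\PM_X$ is trivial if $|X|\leq3$ and free if $|X|=4$. If $|X|=n+1\geq 3$, then $P_n\cong\PM_X\times\Z$. We will use the following facts.

\begin{prop}\label{prop:facts}
Let $|X|\geq4$.
\begin{enumerate}
\item[{\rm(1)}] $\PM_X$ is torsion-free. If a non-zero power of $h\in\PM_X$ commutes with an element, then so does $h$.
\item[{\rm(2)}] Abelian subgroups of $\PM_X$ are free abelian of finite rank, and centralizers of pseudo-Anosov elements are virtually cyclic.
\item[{\rm(3)}] An abelian subgroup of $\PM_X$ that fixes no curve is generated by one pseudo-Anosov element.
\end{enumerate}
\end{prop}

\begin{proof}
(1) holds in every bi-orderable group, and $P_n$ is bi-orderable \cite{KR}. For (2), see \cite{BLM,Iv}. For (3), suppose that the subgroup contains a non-trivial reducible element. Then it permutes the curves of the canonical reduction system of that element. Applying (1) to Dehn twists, we see that it fixes each of them. So all its non-trivial elements are pseudo-Anosov, and (2) applies.
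\end{proof}

The next lemma is due to Whittlesey \cite{Wh}.

\begin{lemma}\label{lem:brunnian}
Let $|X|\geq5$. If $h\in\PM_X$ fixes a curve and $\pi_x(h)=1$ for all $x\in X$, then $h=1$.
\end{lemma}

\begin{proof}
Let $c$ be the curve, and let $X=I\sqcup J$ be the partition it defines. Consider the mapping class induced by $h$ on the side containing $I$, with $c$ collapsed to a puncture. It is obtained from $h$ by forgetting all points of $J$ but one, so it is trivial. The same holds for the other side. Hence $h$ is a power of the Dehn twist about $c$. One side of $c$ contains at least three points, and $c$ is still a curve after forgetting one of them. So the exponent is zero.
\end{proof}

\subsection{Lifts and trees}

Let $S=S^2-Y$ with $|Y|\geq3$, equipped with a complete hyperbolic metric of finite area. Let $\St$ be its universal cover and $\Lambda$ the deck group. The lifts to $\St$ of homeomorphisms of $S$ extend to the closed disc $\St\cup\partial\St$. We denote by $\E$ the group of lifts of homeomorphisms representing elements of $\PM_Y$, modulo lifted isotopies. There is an exact sequence
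\[
1\to\Lambda\to\E\to\PM_Y\to1,
\]
and $\E$ acts faithfully on $\Lambda$ by conjugation. The choice of a point of $\St$ over $x\in S$ identifies $\E$ with $\PM_{Y\cup\{x\}}$, and this sequence with the Birman exact sequence.

The lifts of a curve $c$ of $S$ are dual to a tree $\mathcal T_c$. The following description of its stabilizers is standard; compare \cite{KLS}.

\begin{lemma}\label{lem:tree}
The preimage in $\E=\PM_{Y\cup\{x\}}$ of the stabilizer of $c$ acts on $\mathcal T_c$ without inversions. Each vertex stabilizer fixes a curve of $S-\{x\}$. The stabilizer of an edge is the centralizer, in this preimage, of an element of $\Lambda$.
\end{lemma}

\begin{proof}
A pure mapping class fixing $c$ preserves each side of $c$, and hence its orientation. So there are no inversions, and an element preserves a lift of $c$ if and only if it commutes with the stabilizer of that lift in $\Lambda$, which is cyclic.

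For a vertex, we may take the chosen point over $x$ to lie in the corresponding component of $\St$. An element preserving this component is represented by a homeomorphism that preserves $c$ and fixes $x$. It therefore fixes $c$, viewed as a curve of $S-\{x\}$.
\end{proof}

\section{Subgroups with a reducible image}\label{sec:reducible}

The following criterion is a variant of \cite[Theorem 5.1]{AF}. Our hypotheses are stronger, which permits a short proof.

\begin{theorem}\label{thm:criterion}
Let $H$ act on a tree without inversions. Assume that
\begin{enumerate}
\item[{\rm(i)}] vertex stabilizers are finitely generated free abelian groups that intersect $[H,H]$ trivially,
\item[{\rm(ii)}] if $h$ fixes a vertex and a non-zero power of $h$ fixes an adjacent edge, then $h$ fixes that edge.
\end{enumerate}
If $H$ is not abelian, then it maps onto $\F_2$.
\end{theorem}

\begin{proof}
By (ii), edge stabilizers are direct factors of vertex stabilizers. If all elements of $H$ were elliptic, any two would fix a common vertex and commute. So there is a hyperbolic element, and we may assume that the action is minimal. Let $Y$ be the quotient graph. As $H$ maps onto $\pi_1(Y)$, we may assume that $\pi_1(Y)$ is cyclic. Then either $Y$ has a separating edge or it is a circle.

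\textbf{Case 1: $Y$ has a separating edge $e$.} We have $H=H_1*_{H_e}H_2$, and $H_i\neq H_e$ by minimality. It suffices to find surjections $H_i\to\Z$ that kill $H_e$. Let $Y_i$ be the corresponding component of $Y-e$. If $Y_i$ is not a tree, we use the map onto $\pi_1(Y_i)$.

Suppose that $Y_i$ is a tree. Since $H_i\neq H_e$, there is a vertex $v$ of $Y_i$ whose group is larger than the group of the edge leaving $v$ towards $e$. Choose a surjection $H_v\to\Z$ that kills this edge group. As edge groups are direct factors, we can extend it one edge at a time to the vertices that $v$ separates from $e$. We extend it by zero on the other vertex groups.

\textbf{Case 2: $Y$ is a circle with $n$ edges.} Lift $Y$ to a line with consecutive vertices $v_i$, $i\in\Z$, and choose $t\in H$ with $tv_i=v_{i+n}$. Let $C$ be the pointwise stabilizer of the line. If $x$ fixes $v_i$ and $v_{i+n}$, then $x^{-1}t^{-1}xt$ fixes $v_i$, so it is trivial by (i). Thus $x$ commutes with $t$ and lies in $C$. In particular $t$ centralizes $C$. Since $H$ is generated by $t$ and the groups $H_{v_i}$, and is not abelian, some $H_{v_i}$ is larger than $C$.

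Choose $x\notin C$ fixing a segment $[v_a,v_b]$ with $b-a\geq 0$ as large as possible. Then $b-a<n$. Let $A$ be the abelianization of the tree product of $H_{v_a},\dots,H_{v_b}$. It is an iterated pushout of abelian groups along injections. Hence each of these groups embeds in $A$, and the images of $H_{v_a}$ and $H_{v_b}$ intersect in the image of $H_{v_a}\cap H_{v_b}$. Put $e=[v_{a-1},v_a]$ and $e'=[v_b,v_{b+1}]$.

We claim that $x$ has infinite order in the quotient of $A$ by $H_e$ and $H_{e'}$. Otherwise $x^jy^{-1}$ and $y'$ have the same image in $A$, for some $j\neq0$, $y\in H_e$ and $y'\in H_{e'}$. Then $x^jy^{-1}=y'\in H_{v_a}\cap H_{v_b}$. So $y'$ fixes $[v_a,v_{b+1}]$ and $y$ fixes $[v_{a-1},v_b]$. By maximality both lie in $C$, and so does $x^j$. Now (ii) gives $x\in C$, a contradiction.

We obtain a surjection $A\to\Z$ that kills $H_e$ and $H_{e'}$. Extending it by zero gives a surjection from the tree product of $H_{v_a},\dots,H_{v_{a+n-1}}$ onto $\Z$, which kills $H_e$ and $tH_et^{-1}$. As $H$ is the HNN extension of this tree product along these two subgroups, it maps onto $\Z*\langle t\rangle$.
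\end{proof}

\begin{prop}\label{prop:reducible}
Let $|X|\geq5$, and let $H\leqslant\PM_X$ be a non-abelian subgroup such that $\pi_x(H)$ is abelian for all $x\in X$. If some $\pi_x(H)$ fixes a curve, then $H$ maps onto $\F_2$.
\end{prop}

\begin{proof}
Let $\pi_x(H)$ fix $c$. Then $H$ acts on $\mathcal T_c$, and by Lemma \ref{lem:tree} each vertex stabilizer fixes a curve of $S^2-X$. Every forgetful map kills $[H,H]$, so by Lemma \ref{lem:brunnian} the vertex stabilizers intersect $[H,H]$ trivially. They are therefore abelian, and finitely generated free abelian by Proposition \ref{prop:facts}(2). Edge stabilizers are centralizers, so they are closed under taking roots by Proposition \ref{prop:facts}(1). We conclude by Theorem \ref{thm:criterion}.
\end{proof}

\section{Lines and laminations}\label{sec:lines}

We keep the notation $S$, $\St$, $\Lambda$, $\E$ of Section \ref{sec:prelim}.

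\begin{notation}\label{not:lines}
Let $f$ be a homeomorphism of $S$ representing an element of $\PM_Y$, and put $\Mt=\St\times\R$. We call the second coordinate \emph{time}. A lift $h$ of $f^j$ acts on $\Mt$ by $(x,t)\mapsto(hx,t+j)$.

Let $k$ be a lift of $f$, and let $\omega\colon\R\to\St$ be a path with $\omega(t+1)=k\,\omega(t)$. By the \emph{lines} we mean the sets
\[
L_\gamma=\{(\gamma\,\omega(t),t)\mid t\in\R\},\qquad\gamma\in\Lambda .
\]
They are pairwise disjoint and form a locally finite family. A lift $h$ of $f^j$ sends $L_\gamma$ to $L_{h\gamma k^{-j}}$. We say that $L_\gamma$ \emph{visits} or \emph{crosses} a subset of $\St$ when the path $\gamma\,\omega$ does.
\end{notation}

We want to compute the fundamental group of the complement of a set of lines, modulo a second lift of $f$. The tool is an invariant lamination; see \cite{CB,Th} for background. A geodesic lamination is \emph{maximal} if all its complementary regions are ideal triangles.

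\begin{lemma}\label{lem:lamination}
Let $1\neq\varphi\in\PM_Y$. There are a maximal geodesic lamination $\lambda$, an integer $m\geq1$ and a homeomorphism $f$ representing $\varphi^m$ with $f(\lambda)=\lambda$, such that the following hold.
\begin{enumerate}
\item[{\rm(1)}] If $\varphi$ is pseudo-Anosov, $\lambda$ contains its stable lamination. Otherwise $\lambda$ has a closed leaf, and $f$ preserves each closed leaf.
\item[{\rm(2)}] Leaves spiral towards each closed leaf from both sides. In $\St$, those on the two sides of a lift are asymptotic to opposite endpoints of the lift.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the Nielsen--Thurston decomposition of a power of $\varphi$. Take the reducing curves, the stable laminations of the pseudo-Anosov pieces, and pants decompositions of the pieces on which the power is the identity. The complementary regions are ideal polygons, once-punctured ideal polygons, crowns and pairs of pants.

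Cut these regions into ideal triangles by adding finitely many leaves, making every leaf that approaches a closed leaf turn to the left. In a crown we use one leaf from each spike to the closed boundary, and in a punctured polygon one leaf from each spike to the cusp. This gives (2). There are finitely many ways of completing the construction, so a power $\varphi^m$ preserves $\lambda$ and each closed leaf. Finally, a mapping class that preserves a geodesic lamination has a representative that preserves it.
\end{proof}

For the rest of the section we fix such $\lambda$ and $f$. A \emph{cell} is a leaf of the lift of $\lambda$ to $\St$, or one of the open complementary \emph{triangles}. The only cells with non-trivial stabilizer in $\Lambda$ are the lifts of closed leaves. By (2), these are not sides of triangles.

A cell lies \emph{between} two triangles if every path joining them meets it. Any three triangles $T_1,T_2,T_3$ have a \emph{median}, that is, a triangle lying between each two of them. Indeed, if $T_1$ is not the median, then among the leaves separating $T_1$ from $T_2\cup T_3$ there is one farthest from $T_1$. It is not a limit of leaves on its far side, so it bounds a triangle there, and this triangle is the median.

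\begin{mydef}
A lift $h$ of $f$ is a \emph{translation} if there is a side $\ell$ of a triangle such that each $h^n\ell$ separates $h^{n-1}\ell$ from $h^{n+1}\ell$, and each compact subset of $\St$ meets finitely many of these leaves. We call $\ell$ a \emph{cross-section} of $h$.
\end{mydef}

\begin{lemma}\label{lem:dichotomy}
A lift $h$ of $f$ either preserves a cell or is a translation.
\end{lemma}

\begin{proof}
Suppose that $h$ preserves no cell. Then it has no fixed point in $\St$, so by Brouwer's theorem it fixes some $\xi\in\partial\St$.

If $\xi$ is an endpoint of a leaf $\ell$, then all the leaves $h^n\ell$ end at $\xi$, and their other endpoints move monotonically. Otherwise, a ray converging to $\xi$ crosses leaves that shrink to $\xi$. If $\ell$ is one of them and is close enough to $\xi$, both $\ell$ and $h\ell$ separate $\xi$ from the origin of the ray.

In either case, the half-planes on one side of the leaves $h^n\ell$ are strictly nested. If infinitely many of these leaves met a compact set, they would accumulate on an $h$-invariant leaf. Finally, a geodesic segment from $\ell$ to $h\ell$ passes through some triangle, and the side through which it enters is a cross-section.
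\end{proof}

Suppose now that the lift $k$ is a translation. Choose a point $x_0$ on a cross-section of $k$. Let $\omega|_{[0,1]}$ parametrize the geodesic segment from $x_0$ to $kx_0$, and extend it by $\omega(t+1)=k\,\omega(t)$. Then $\omega$ is a proper embedding. It meets each leaf at most once, and crosses the leaves that it meets. The times at which it lies in a triangle form a dense set. The paths $\gamma\,\omega$ have the same properties. In particular, a line visits a given triangle during an open interval of times, if at all.

\begin{lemma}\label{lem:order}
Let $L$ and $L'$ be distinct lines.
\begin{enumerate}
\item[{\rm(1)}] If both visit a triangle, they do so during disjoint intervals of time.
\item[{\rm(2)}] Suppose that they cross a leaf at times $t<t'$ respectively. Then every triangle visited by $L$ at a time close enough to $t$ is visited later by $L'$.
\item[{\rm(3)}] The line that comes first is the same in all the triangles visited by both.
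\end{enumerate}
\end{lemma}

\begin{proof}
Write $L'=\delta L$ with $1\neq\delta\in\Lambda$. If the two lines are in the same cell at the same time, then $\delta$ preserves that cell. This gives (1).

(2). On each side of the leaf, either it bounds a triangle, which both lines visit, or it is a limit of leaves, and both lines cross all those that are close enough. So a triangle visited by $L$ at a time close to $t$ is visited by $L'$ at a time close to $t'$. Now use (1).

(3). Let $T_0$ and $T_1$ be visited by both lines. Then both visit all the cells between $T_0$ and $T_1$. Let $J$ be the interval of times that $L$ spends in these cells. If $L$ is in a triangle at time $t\in J$, let $\varepsilon(t)$ record which line comes first in that triangle. The function $\varepsilon$ is defined on a dense subset of $J$, so it suffices to show that it is constant near each $t\in J$. This is clear if $L$ is in a triangle at time $t$. It follows from (2) if $L$ crosses a leaf at time $t$ and $L'$ crosses that leaf at another time.

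It remains to consider the case when both cross a leaf $\sigma$ at time $t$. Then $\delta$ preserves $\sigma$, so $\sigma$ is a lift of a closed leaf, and the two lines cross it in the same direction. On each side of $\sigma$, the triangles visited at times close to $t$ belong to a fan of triangles sharing an endpoint of $\sigma$ as a vertex. The element $\delta$ shifts such a fan away from $\sigma$ if the common vertex is its attracting fixed point, and towards $\sigma$ otherwise. By Lemma \ref{lem:lamination}(2), it shifts the two fans in the same transverse direction. When $L$ is in $T$, the line $L'$ is in $\delta T$. Hence $L'$ is ahead of $L$ on both sides of $\sigma$, or behind it on both sides.
\end{proof}

We write $L\prec L'$ if the two lines visit a common triangle and $L$ comes first. The next proof is the usual argument showing that intersection graphs of subtrees of a tree are chordal.

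\begin{lemma}\label{lem:acyclic}
The relation $\prec$ has no cycles.
\end{lemma}

\begin{proof}
Let $L_1\prec\dots\prec L_r\prec L_1$ be a shortest cycle, with indices modulo $r$. By Lemma \ref{lem:order}(3), $r\geq3$. Choose a triangle $T_i$ visited by $L_i$ and $L_{i+1}$. Fix a triangle $T_*$, and write $T\leq T'$ if $T$ lies between $T_*$ and $T'$. Let $U_i$ be the median of $T_*$, $T_{i-1}$ and $T_i$. It is visited by $L_i$. Since $U_i\leq T_i$ and $U_{i+1}\leq T_i$, the triangles $U_i$ and $U_{i+1}$ are comparable.

Choose $i$ such that $U_i$ is maximal. Then $U_{i+1}\leq U_i\leq T_i$, so $L_{i+1}$ visits $U_i$. Similarly $L_{i-1}$ visits $U_i$. The lines $L_{i-1}$, $L_i$, $L_{i+1}$ visit $U_i$ in this order. Thus $L_{i-1}\prec L_{i+1}$, which gives a shorter cycle.
\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{thm:lines}
Let $g$ and $k$ be lifts of $f$. Assume that
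\begin{enumerate}
\item[{\rm(i)}] $g$ is a translation, and $g^2$ commutes with no non-trivial element of $\Lambda$,
\item[{\rm(ii)}] $k$ is a translation, or preserves a cell that is not a side of a triangle.
\end{enumerate}
Then $\omega$ can be chosen so that, for every union $\Omega$ of finitely many $\langle g\rangle$-orbits of lines, the group
\[
Q=\pi_1\Big(\big(\Mt-\textstyle\bigcup_{L\in\Omega}L\big)/\langle g\rangle\Big)
\]
is isomorphic to $F$ or to $\Z^2*F$, where $F$ is a free group of finite rank. In the second case, $\Z^2$ is generated by a meridian of a line and an element that maps to $g$.
\end{theorem}

\begin{proof}
Let $\ell$ be a cross-section of $g$, and let $D$ be the closed region of $\St$ between $\ell$ and $g\ell$. The space $\Mt/\langle g\rangle$ is obtained from $D\times\R$ by gluing $\ell\times\R$ to $g\ell\times\R$.

Suppose first that $k$ preserves a cell that is not a side of a triangle. Take $\omega$ inside that cell. Then no line meets the planes $g^n\ell\times\R$, and $D\times\R$ contains finitely many lines of $\Omega$. Each is a graph over the time coordinate, so their complement in $D\times\R$ has the homotopy type of $D$ minus finitely many points. The gluing is along planes, so $Q$ is free of finite rank.

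From now on $k$ is a translation, and $\omega$ is the path chosen before Lemma \ref{lem:order}.

\textbf{Step 1: finiteness.} We claim that at most one line crosses infinitely many of the leaves $g^n\ell$, and that such a line is $g$-invariant.

Let $L_\gamma$ be such a line. As $n\to+\infty$ and as $n\to-\infty$, the leaves $g^n\ell$ shrink to points of $\partial\St$ fixed by $g$. One end of $\gamma\,\omega$ converges to one of these points, say $\xi$. The lift $\gamma k\gamma^{-1}$ preserves each end of $\gamma\,\omega$, so it also fixes $\xi$. Hence so does $\delta=g^{-1}\gamma k\gamma^{-1}\in\Lambda$. If $\delta\neq1$, the stabilizer of $\xi$ in $\Lambda$ is infinite cyclic and normalized by $g$, so it commutes with $g^2$. This contradicts (i). Therefore $g=\gamma k\gamma^{-1}$ and $gL_\gamma=L_\gamma$. If $L_{\gamma'}$ is also such a line, then $\gamma'\gamma^{-1}$ commutes with $g$, and $\gamma'=\gamma$. This proves the claim.

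It follows that only finitely many lines of $\Omega$ meet $D\times\R$. By Lemma \ref{lem:acyclic} we can number them $L_1,\dots,L_r$ so that $L_i\prec L_j$ implies $i<j$. The intersection of $L_i$ with $D\times\R$ is the graph of a continuous function $\tau_i\colon a_i\to\R$. Here $a_i$ is a properly embedded arc, ray or line in $D$, with at most one endpoint on each boundary component.

\textbf{Step 2: layers.} By Lemma \ref{lem:order}, if $x\in a_i\cap a_j$ and $i<j$, then $\tau_i(x)<\tau_j(x)$. Moreover $\ell$ has trivial stabilizer in $\Lambda$, so the lines that cross it do so at distinct times. By Lemma \ref{lem:order}(2), these times increase with the index. The same holds for $g\ell$.

We can therefore extend each $\tau_i$ to $a_i\cup\partial D$, making it constant on $\ell$ and on $g\ell$, so that the values defined at any point increase strictly with the index. These functions extend further to continuous functions
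\[
\tau_1<\tau_2<\dots<\tau_r\quad\text{on }D .
\]
Indeed, such extensions exist near each point of $D$, and the conditions on them are convex, so we can use a partition of unity.

Choose coordinates $(s,y)\in[0,1]\times\R$ on $D$ such that $g$ sends $(0,y)$ to $(1,y)$. Replace time by a coordinate $z$ which is an increasing piecewise affine function of time over each point of $D$, and in which the graph of $\tau_i$ is $\{z=i\}$. On each boundary plane we can take $z$ to depend only on time. So the gluing has the form $(0,y,z)\sim(1,y,\psi(z))$, where $\psi$ is an increasing homeomorphism of $\R$. We obtain
\[
\Mt/\langle g\rangle\cong \mathcal A\times\R,
\]
where $\mathcal A$ is an open annulus with coordinates $(s,z)$ and the second factor has coordinate $y$. The pieces of the lines have become the sets $a_i\times\{i\}$, which lie in different levels of $z$.

\textbf{Step 3: standard position.} After a homeomorphism of the form $y\mapsto y-\theta(s,z)$, with $\theta$ a continuous function on $\mathcal A$, we may assume that all the endpoints of the $a_i$ have $y=0$. Each non-compact end of $a_i$ converges to one of the two ends $y=\pm\infty$ of $D$.

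By the Schoenflies theorem, an isotopy of $D$ fixing $\partial D$ takes $a_i$ to the following position. It consists of a compact segment of $\{y=0\}$, together with a ray parallel to the $y$-axis at each endpoint of the segment that is not on $\partial D$. Since the levels are distinct, we can perform these isotopies independently, in the slabs $|z-i|<1/2$.

The segments now join up into finitely many pairwise disjoint compact arcs in $\mathcal A\times\{0\}$ and, if $\Omega$ contains a $g$-invariant line, one essential circle disjoint from them. The image of a line that is not invariant consists of one of the arcs and two rays parallel to the $y$-axis.

\textbf{Step 4: the group.} Choose disjoint disc neighbourhoods of the arcs in $\mathcal A$, missing the circle. Let $B$ be one of them. If the two rays point in opposite directions, the line can be straightened inside $B\times\R$ to $\{b\}\times\R$ for some $b\in B$. If they point in the same direction, the line is an unknotted arc in $B\times\R$ with both ends at the same side, and removing it adds a free factor $\Z$.

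Let $\mathcal A'$ be $\mathcal A$ with the points $b$ removed. If there is no circle, $Q$ is the free product of $\pi_1(\mathcal A')$ and a free group of finite rank. If there is a circle, its complement in $\mathcal A'\times\R$ is homotopy equivalent to a torus around it, with two punctured half-open annuli attached along longitudes. Each of these annuli retracts onto the wedge of its boundary with finitely many circles. So $Q\cong\Z^2*F$, where $\Z^2$ is the group of the torus.
\end{proof}

\section{Subgroups with pseudo-Anosov images}\label{sec:pA}

Let $|X|\geq5$, let $p,q\in X$ be distinct, and put $Y=X-\{p,q\}$ and $S=S^2-Y$. We identify both $\PM_{X-\{q\}}$ and $\PM_{X-\{p\}}$ with $\E$, and consider
\[
\Phi=(\pi_q,\pi_p)\colon\PM_X\to\E\times\E .
\]
The two coordinates of an element in the image have the same projection to $\PM_Y$.

Taking $q$ as a base point, the Birman exact sequence identifies $N=\ker\Phi$ with the kernel of $\pi_1(S-\{p\})\to\pi_1(S)$. This is the fundamental group of $\St$ minus the lifts of $p$. It is free, with a basis consisting of one positively oriented \emph{meridian} around each lift. Conjugation by $\PM_X$ permutes the $N$-conjugacy classes of these meridians.

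\begin{lemma}\label{lem:model}
Let $f$, $k$ and $\omega$ be as in Notation \ref{not:lines}, with $k$ of infinite order in $\E$. Let $B\leqslant\E\times\E$ be a subgroup consisting of pairs $(k^j,h)$, where $h$ is a lift of $f^j$. Let such a pair act on $\Mt$ by $(x,t)\mapsto(hx,t+j)$. Then
\[
\Phi^{-1}(B)\cong\pi_1\Big(\big(\Mt-\textstyle\bigcup_{\gamma\in\Lambda}L_\gamma\big)/B\Big),
\]
and the meridians in $N$ correspond to the meridians of the lines.
\end{lemma}

\begin{proof}
The quotient of $\Mt$ by the group of all such pairs is the mapping torus $M$ of $f$. The lines are the lifts of a closed curve $K$ that meets each fibre once. So $M-K$ fibres over the circle with fibre $S-\{p\}$. Its monodromy acts on $\pi_1(S,p)$ as conjugation by the class of $K$, and hence it is the mapping class $k$.

As $k$ has infinite order, conjugation identifies $\pi_1(M-K)$ with the group of automorphisms of $\pi_1(S-\{p\})$ whose outer class is a power of $k$. This group is $\pi_q^{-1}(\langle k\rangle)$. Under this identification, $\Phi$ is the map $\pi_1(M-K)\to\pi_1(M)$ induced by the inclusion. The lemma follows by passing to the cover corresponding to $B$.
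\end{proof}

We first treat the subgroups that become trivial when both $p$ and $q$ are forgotten. Here no lamination is needed, and we use the standard Morse theory for complements of geodesics.

\begin{prop}\label{prop:trivial}
Let $\alpha,\beta\in\Lambda$ be hyperbolic elements that are not proper powers. Then $\Phi^{-1}(\langle\alpha\rangle\times\langle\beta\rangle)$ satisfies the strongest Tits alternative.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:model} with $f$ the identity, $k=\alpha$, and $\omega$ running along the axis of $\alpha$ at constant speed. The quotient of $\Mt$ by $\langle\alpha\rangle\times\langle\beta\rangle$ is $T^2\times\R$, where the last coordinate $r$ is the signed distance to the axis of $\beta$. Each compact set meets finitely many images of lines.

Distinct axes of elements of $\Lambda$ have no common endpoint, so there are three kinds of lines. If $\gamma\,\omega$ crosses the axis of $\beta$, then $r$ is proper and has no critical point on $L_\gamma$. If $\gamma\,\omega$ is disjoint from that axis, then $|r|$ is proper on $L_\gamma$ and has a single critical point, which is a non-degenerate minimum. Finally, the lines lying over the axis of $\beta$, if there are any, are time translates of one another. They project to one essential simple closed curve in $\{r=0\}$.

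When the set $\{|r|\leq R\}$ grows past the minimum of a line, a $1$-handle is added to the complement of the lines. Thus our group is the free product of a free group and the group $G_0$ of the complement in $\{|r|\leq R\}$, for $R$ small. Let $j$ be the number of points in which lines of the first kind cross the torus $\{r=0\}$. If there is no closed curve, $G_0$ is $\Z^2$ or is free. Otherwise
\[
G_0=\langle d,\mu,u,x_1,\dots,x_j\mid [d,\mu]=1,\ udu^{-1}=d\,x_1\cdots x_j\rangle ,
\]
where $d$ and $\mu$ are a longitude and a meridian of the curve. This group is $\Z\times\F_2$ if $j=0$, and the free product of $\Z^2$ with a free group if $j>0$. In all cases Lemma \ref{lem:closure} applies.
\end{proof}

\begin{prop}\label{prop:nontrivial}
Let $h_1,h_2\in\E$ have the same image $\varphi\neq1$ in $\PM_Y$. Suppose that $h_2$, viewed in $\PM_{X-\{p\}}$, is pseudo-Anosov and has a $1$-pronged singularity at $q$. Then every non-abelian subgroup $H$ of $G=\Phi^{-1}(\langle(h_1,h_2)\rangle)$ maps onto $\F_2$.
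\end{prop}

\begin{proof}
Take $\lambda$, $m$ and $f$ from Lemma \ref{lem:lamination}, and let $k$ and $g$ be the lifts of $f$ representing $h_1^m$ and $h_2^m$. If $k$ preserves a side of a triangle, then $k^2$ preserves that triangle. So by Lemma \ref{lem:dichotomy}, after doubling $m$ if necessary, condition (ii) of Theorem \ref{thm:lines} holds.

\textbf{Claim.} Condition (i) of Theorem \ref{thm:lines} holds.

\emph{Proof of the Claim.} The centralizer of $g^2$ is virtually cyclic. If it contained a non-trivial element of $\Lambda$, a non-zero power of $g$ would lie in $\Lambda$. This is impossible, since $\varphi$ has infinite order. By Lemma \ref{lem:dichotomy}, it remains to show that $g$ preserves no cell. Suppose that it preserves one.

If $\varphi$ is reducible, let $c$ be a closed leaf of $\lambda$. Then $g$ fixes a vertex of $\mathcal T_c$. By Lemma \ref{lem:tree} it fixes a curve of $S-\{q\}$, which is impossible for a pseudo-Anosov element.

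If $\varphi$ is pseudo-Anosov, $g$ preserves a leaf or a complementary region of the lift of the stable lamination. Let $f_0$ be the pseudo-Anosov homeomorphism representing $\varphi^m$, and let $g_0$ be its lift representing $g$. Then $g_0$ preserves a leaf, possibly singular, of the lifted stable foliation. We consider this leaf in the completion of $\St$ for the singular flat metric. As $g_0$ acts on it by a homothety of ratio different from $1$, it has a fixed point $x$.

If $x$ lies over a puncture, then $g^2$ commutes with a parabolic element of $\Lambda$, and we have excluded this. Otherwise $x\in\St$, and $h_2^m$ is represented by $f_0$ with the marked point $q$ placed at the image of $x$. The foliations of $f_0$ have at least two prongs there. By the uniqueness of the invariant foliations of $h_2$, this contradicts the hypothesis on $q$. The Claim is proved.

\medskip
Choose $1\neq w\in[H,H]\leqslant N$. It is a word in finitely many elements of a basis of meridians. Let $\Omega$ be the union of the $G$-orbits of their $N$-conjugacy classes. The meridians whose classes are not in $\Omega$ generate a normal subgroup of $G$. Let $G_\Omega$ be the quotient by it, and let $N_\Omega$ be the image of $N$. The group $N_\Omega$ is free on the remaining basis elements, and $G_\Omega/N_\Omega\cong\Z$. So $G_\Omega$ is torsion-free. Since $w$ survives, the image of $H$ in $G_\Omega$ is not abelian. By Lemma \ref{lem:closure}, it is enough to show that $G_\Omega$ is a free product of copies of $\Z$ and $\Z^2$.

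Let $Q$ be the subgroup of index $m$ of $G_\Omega$ that contains $N_\Omega$. Killing the meridian of a line amounts to filling in that line. Hence, by Lemma \ref{lem:model}, $Q$ is the group considered in Theorem \ref{thm:lines}. In particular $G_\Omega$ is finitely generated.

Let $U$ be a non-cyclic factor in a Grushko decomposition of $G_\Omega$. By Stallings' theorem \cite{St}, $U$ is one-ended, and so is $U\cap Q$. By Kurosh's theorem, $Q\cong \Z^2*F$ and $U\cap Q$ is conjugate to a finite index subgroup of the factor $\Z^2$. Therefore $U\cap N_\Omega$ is generated by a non-trivial power of a meridian, and $U$ is an extension of this cyclic group by $\Z$. The homomorphism $N_\Omega\to\Z$ that sends every meridian to $1$ is invariant under conjugation by $G_\Omega$. So $U$ centralizes $U\cap N_\Omega$, and $U\cong\Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:closure}, it suffices to prove the strongest Tits alternative for the groups $\PM_X$. We argue by induction on $|X|$. The case $|X|\leq4$ is clear, so let $|X|\geq5$. Abelian subgroups are free abelian by Proposition \ref{prop:facts}. Let $H\leqslant\PM_X$ be non-abelian.

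If some $\pi_x(H)$ is non-abelian, it maps onto $\F_2$ by induction, and so does $H$. Assume that all these images are abelian. If one of them fixes a curve, we apply Proposition \ref{prop:reducible}. Otherwise, by Proposition \ref{prop:facts}(3), each of them is generated by a pseudo-Anosov element.

Fix $p\in X$, and let $h_2$ generate $\pi_p(H)$. By the Euler--Poincar\'e formula on the sphere, the invariant foliations of $h_2$ have a $1$-pronged singularity. It is located at a puncture $q\in X-\{p\}$. Let $h_1$ generate $\pi_q(H)$, and define $Y$ and $\Phi$ using $p$ and $q$.

Suppose that the image of $H$ in $\PM_Y$ is trivial. Then $h_1,h_2\in\Lambda$. They are not parabolic, because pushing a point around a puncture gives a Dehn twist. So they are powers of elements $\alpha,\beta$ as in Proposition \ref{prop:trivial}, and $H$ maps onto $\F_2$.

Suppose that the image of $H$ in $\PM_Y$ is not trivial. Then it is infinite cyclic, and both $\langle h_1\rangle$ and $\langle h_2\rangle$ map isomorphically onto it. After inverting $h_1$ if necessary, $\Phi(H)=\langle(h_1,h_2)\rangle$. Proposition \ref{prop:nontrivial} completes the proof.
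\end{proof}

\begin{remark}
In \cite{AF}, the tree comes from a splitting of the ambient group. Here the tree of Section \ref{sec:reducible} depends on the subgroup. In Proposition \ref{prop:nontrivial}, the splitting is only found in a quotient of a group containing $H$, and the quotient depends on a chosen commutator. Passing to this quotient makes the family of lines finite modulo $g$. This is what allows us to deal with subgroups that are not finitely generated.
\end{remark}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:large}]
Each of these groups has a finite index subgroup that embeds in a pure braid group. This is clear for braid groups. The Artin groups of types $B_n$, $\widetilde A_n$ and $\widetilde C_n$ embed in braid groups \cite{Al,KP}. The group $\mathrm{Aut}(\F_2)$ has a subgroup of index two isomorphic to the quotient of $\mathcal B_4$ by its centre \cite{DFG}, so it contains $\PM_X$ with finite index, where $|X|=5$. The mapping class group of genus two is virtually torsion-free, and by the Birman--Hilden theorem its quotient by the hyperelliptic involution is the mapping class group of the sphere with six punctures \cite{FM}. So it has a finite index subgroup that embeds in $\PM_X$, where $|X|=6$. Now apply Theorem \ref{thm:main}.
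\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equations}]
Suppose that a solution in $P_n$ generates a non-abelian group. By Theorem \ref{thm:main} this group maps onto $\F_2$. The image of the solution is a solution that generates $\F_2$, contrary to the hypothesis. The equation $x^ay^b=z^c$ satisfies the hypothesis by a theorem of Lyndon and Sch\"utzenberger \cite{LS}.
\end{proof}

Finally, we recover the theorem of Leininger and Margalit, which was not used above. If two pure braids do not commute, the group $H$ that they generate admits surjections $\F_2\to H\to\F_2$. As $\F_2$ is Hopfian, both are isomorphisms.

\begin{thebibliography}{99}

\bibitem{Al} D.~Allcock, Braid pictures for Artin groups, \emph{Trans. Amer. Math. Soc.} 354 (2002).

\bibitem{AF} Y.~Antol\'in and I.~Foniqi, Subgroups of even Artin groups of FC-type, arXiv:2305.17292.

\bibitem{AM} Y.~Antol\'in and A.~Minasyan, Tits alternatives for graph products, \emph{J. Reine Angew. Math.} 704 (2015).

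\bibitem{BLM} J.~Birman, A.~Lubotzky and J.~McCarthy, Abelian and solvable subgroups of the mapping class groups, \emph{Duke Math. J.} 50 (1983).

\bibitem{Bu} J.~O.~Button, Tubular free by cyclic groups and the strongest Tits alternative, preprint, 2015.

\bibitem{CB} A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem{DFG} J.~Dyer, E.~Formanek and E.~Grossman, On the linearity of automorphism groups of free groups, \emph{Arch. Math.} 38 (1982).

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Iv} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Amer. Math. Soc., 1992.

\bibitem{KLS} R.~Kent, C.~Leininger and S.~Schleimer, Trees and mapping class groups, \emph{J. Reine Angew. Math.} 637 (2009).

\bibitem{KP} R.~Kent and D.~Peifer, A geometric and algebraic description of annular braid groups, \emph{Internat. J. Algebra Comput.} 12 (2002).

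\bibitem{KR} D.~M.~Kim and D.~Rolfsen, An ordering for groups of pure braids and fibre-type hyperplane arrangements, \emph{Canad. J. Math.} 55 (2003).

\bibitem{KS} T.~Koberda and A.~Suciu, Residually finite rationally $p$ groups, \emph{Commun. Contemp. Math.} 22 (2020).

\bibitem{LM} C.~Leininger and D.~Margalit, Two-generator subgroups of the pure braid group, \emph{Geom. Dedicata} 147 (2010).

\bibitem{LS} R.~Lyndon and M.-P.~Sch\"utzenberger, The equation $a^M=b^Nc^P$ in a free group, \emph{Michigan Math. J.} 9 (1962).

\bibitem{Mc} J.~McCarthy, A ``Tits-alternative'' for subgroups of surface mapping class groups, \emph{Trans. Amer. Math. Soc.} 291 (1985).

\bibitem{St} J.~Stallings, On torsion-free groups with infinitely many ends, \emph{Ann. of Math.} 88 (1968).

\bibitem{Th} W.~Thurston, Minimal stretch maps between hyperbolic surfaces, arXiv:math/9801039.

\bibitem{Wh} K.~Whittlesey, Normal all pseudo-Anosov subgroups of mapping class groups, \emph{Geom. Topol.} 4 (2000).

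\bibitem{WY} X.~Wu and S.~Ye, Pure braid groups are RFRS but not virtually special, arXiv:2608.13978.

\end{thebibliography}

\end{document}
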